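# Lowest-Energy Solitons in Armchair Carbon Nanotubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charge and spin excitations of armchair nanotubes are determined in the lattice Su–Schrieffer–Heeger model at weak coupling, with every bond free to relax. If $2\Delta$ is the Peierls gap, one added electron costs $2\sqrt2\Delta/\pi$ and a pair costs $4\Delta/\pi$. These two values fix the lowest energy in the dilute charge and spin sectors. The minima are reached by kinks across which the Kekulé phase turns by $\pi/2$ or $\pi$, and every minimizer has its mid-gap levels near $\pm\Delta/\sqrt2$ and $0$. All bounds are proved on the lattice, with error estimates.

---

An armchair carbon nanotube is a one-dimensional metal, and it can gain energy by distorting. Two patterns open a gap: the Kekulé pattern, of wavevector $2k_F$, and a uniform alternation (ALT) of the bonds that run along the axis [1,2]. Chamon [2] showed that the first has an effectively continuous $U(1)$ symmetry and the second a $\mathbf Z_2$ symmetry, and he placed the solitons in the second. Keeping only the real ALT amplitude, he arrived at a Gross–Neveu model with four flavors. Its stationary states [3] have energies $(8\Delta/\pi)\sin(n\pi/8)$, with $n=1,\dots,4$.

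Much of the later work on tubes has asked which distortion occurs [4–6]. Soliton energies are known as stationary values of continuum functionals, both for a real order parameter [3,7] and for a complex one, where Shei [8] and Brazovskii [9] found twisted kinks. For the lattice Su–Schrieffer–Heeger (SSH) model [10], rigorous results cover ground states of the chain [11] and of the sheet [12,13], and the existence and decay of kinks in the chain [14]. We know of no proof of a soliton energy in that model.

Here we ask what it costs to add charge or spin to the tube when the lattice chooses its own response. We assume no pattern, no slow variation and no continuum limit. The answer is given by Shei's kinks in the Kekulé amplitude, and our main task is to prove that no other distortion does better. The lower bound uses a trace formula, an idea that goes back to Ref. [3]. The closest rigorous inequality that we know is that of Killip and Vişan [15] for scalar Schrödinger operators on the line.

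Label the atoms of the $(N,N)$ tube by $(n,r)\in\mathbb Z_L\times\mathbb Z_{2N}$, with $L$ even. Each site $\mathbf x=(n,r)$ with $n+r$ even has three bonds $b=(\mathbf x,d)$. They end at $\mathbf y=(n+d,r)$ for $d=\pm1$ and at $\mathbf y=(n,r+1)$ for $d=0$. The real hoppings $t_b$ define a matrix $B$ between the sublattices, with singular values $s_1\le s_2\le\dots$. The Hamiltonian $T=\begin{pmatrix}0&B\\B^T&0\end{pmatrix}$ has levels $\pm s_j$. With $Q_\sigma$ electrons of spin $\sigma$ added to the half-filled tube, the lowest energy is

$$
E(Q_\uparrow,Q_\downarrow)=\min_t\Big[\mathcal E(t)+\sum_\sigma\sum_{j\le|Q_\sigma|}s_j\Big],\qquad
\mathcal E(t)=-\mathrm{Tr}|T|+\frac\mu2\sum_b(t_b-1)^2. \tag{1}
$$

Here $\mu$ is the stiffness, and negative $Q_\sigma$ means holes. Let $J_1\le J_2$ be the two numbers $|Q_\sigma|$.

We will prove the following for every $N\ge3$ and all sufficiently large $\mu$. There is a number $\Delta$, independent of $L$, with $\ln(1/\Delta)=\pi N\mu/2\sqrt3+O(1)$, such that whenever $\Delta L\ge\mu^2(J_2+1)$,

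$$
E(Q_\uparrow,Q_\downarrow)-E(0,0)=\frac{4\Delta}{\pi}J_1+\frac{2\sqrt2\,\Delta}{\pi}(J_2-J_1)+O(\mathcal R),\qquad
\mathcal R=\frac\mu L+\Delta^{19/9}L. \tag{2}
$$

Moreover, the levels of every minimizer satisfy

$$
\sum_{j\le J_1}s_j^2+\sum_{J_1<j\le J_2}\Big(s_j-\frac{\Delta}{\sqrt2}\Big)^2+\Delta^{1/2}\sum_{j>J_2}(\Delta-s_j)_+^{3/2}\le C\Delta\mathcal R, \tag{3}
$$

and some $s_j$ lies between $\Delta$ and $\Delta+C\Delta(\mathcal R/\Delta^2L)^{2/5}$. Throughout, the constants $C$, $c>0$ and those in $O(\cdot)$ depend only on $N$.

For fixed $Q_\sigma$, the error is $o(\Delta)$ in the exponentially wide range $\mu^2\ll\Delta L\ll\Delta^{-1/9}$. Equation (2) also gives the energy per length as $L\to\infty$, with a vanishing relative error for densities $\Delta^{10/9}\ll J_2/L<\Delta/\mu^2$.

*The symmetric state and its response -* Give the bonds $d=\pm1$ the hopping $t_1$ and the bonds $d=0$ the hopping $t_0$. Then $B$ has the symbol
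$$h(k,q)=2t_1\cos k+t_0e^{iq},\qquad q=0,\pi/N,\dots,(N-1)\pi/N.$$
Let $\langle\cdot\rangle$ be the average over $q$ and $k\in[-\pi,\pi]$. The bond orders
$$P_0=\langle \mathrm{Re}(e^{iq}\bar h)/|h|\rangle,\qquad P_{\pm1}=\langle\cos k\,\mathrm{Re}\,h/|h|\rangle$$
are smooth near $t_0=t_1=1$. Hence $\mu(t_d-1)=2P_d$ has a unique solution $t^*=1+O(1/\mu)$ there. Only the band $q=0$ is gapless. It vanishes at $\pm k_F$, where $\cos k_F=-t_0/2t_1$, with velocity $v=2t_1\sin k_F$.

We separate low and high energies at a scale $\Lambda\le1$ by writing $-|\lambda|=f(\lambda)-F(\lambda)$, with

$$
f(\lambda)=\frac1\pi\int_0^\Lambda\ln\frac{\lambda^2+\Lambda^2}{\lambda^2+\omega^2}\,d\omega,\qquad
F(\lambda)=\frac2\pi\Big(\Lambda+\lambda\arctan\frac\lambda\Lambda\Big). \tag{4}
$$

Then $|f'|\le C\Lambda^3/(|\lambda|+\Lambda)^3$ and $F'(\lambda)=\frac2\pi\int\frac{\lambda\,d_\Lambda\omega}{\lambda^2+\omega^2}$. The measure $d_\Lambda\omega$ is Lebesgue measure on $(\Lambda,\infty)$ plus a point mass $\Lambda$ at $\omega=\Lambda$.

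On the infinite tube write $(T^*-i\omega)^{-1}=G_R+iG_I$. The part $G_R$ connects opposite sublattices and $G_I$ connects equal ones. At axial separation $n$, the band $q=0$ contributes the real or imaginary part of

$$
\frac{\zeta^{|n|}}{Nt_1(\zeta-\zeta^{-1})}=\frac{i}{Nv}e^{-ik_F|n|-\omega|n|/v}+O(\omega e^{-c\omega|n|}),\qquad \omega\le1, \tag{5}
$$

where $t_1(\zeta+\zeta^{-1})+t_0=i\omega$ and $|\zeta|<1$. The other bands contribute $O(e^{-c|n|})$, smoothly in $\omega$. For $\omega\ge1$ the resolvent is $O(\omega^{-1}e^{-c|n|})$.

Put $u=t-t^*$ and $\epsilon=\max|u_b|$, and regard $u$ as periodic on the infinite tube. Suppose that $\Lambda L\ge1$ and $\Lambda\ge C_1\epsilon$, with $C_1$ large. For $\omega\ge\Lambda$, the unperturbed resolvent on the ring has bounded entries and row sums $O(1/\omega)$. The term of order $j$ in the resolvent series therefore has entries at most $C(C\epsilon/\omega)^j$. In particular, $(T-i\omega)^{-1}$ has bounded entries. Integrating the series gives

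$$
F'(T)(\mathbf x,\mathbf y)=P_d+(\chi u)_b+O\big(\Lambda^2+\Lambda e^{-c\Lambda L}+\epsilon^2/\Lambda\big), \tag{6}
$$

$$
\chi(b,b')=\frac2\pi\int\big[G_I(\mathbf x,\mathbf x')G_I(\mathbf y,\mathbf y')-G_R(\mathbf x,\mathbf y')G_R(\mathbf x',\mathbf y)\big]\,d_\Lambda\omega .
$$

The first error arises because the nearest-neighbor $G_R$ is Lipschitz in $\omega$. The second comes from images around the ring, and the third from orders $j\ge2$.

Let $\ell_b=2n+d$, $w_d=e^{ik_Fd}$ and $\xi_d=\sin k_Fd$. Inserting Eq. (5) and using the addition formulas, we obtain

$$
\chi(b,b')=K(n-n')\big[\cos k_F(\ell_b-\ell_{b'})+\xi_d\xi_{d'}\big]+\tilde\chi_\Lambda(b,b'), \tag{7}
$$

$$
K(n)=\frac{2}{\pi N^2v^2}\int_{\omega\le1}e^{-2\omega|n|/v}\,d_\Lambda\omega .
$$

The two terms in the bracket are the Kekulé and ALT channels. For $\omega\le1$, the integrand of $\tilde\chi_\Lambda$ is $O(\omega e^{-c\omega|n-n'|}+e^{-c|n-n'|})$. Hence
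$$|\tilde\chi_\Lambda|\le \frac{C}{1+|n-n'|^2},\qquad \sum_{b'}|\tilde\chi_\Lambda-\tilde\chi_0|\le C\Lambda.$$

The kernel $K$ is positive, bounded and decreasing in $|n|$. Summing the geometric series for its Fourier transform, for $|p|\le\pi$, gives

$$
\begin{aligned}
&N^2\hat K(0)=\frac{2}{\pi v}\Big(\ln\frac e\Lambda+c_1\Big)+O(\Lambda),\qquad N^2\hat K(p)\le\frac2{\pi v}\ln\frac1{|p|}+C,\\
&0\le\hat K(0)-\hat K(p)\le Cp^2/\Lambda^2,
\end{aligned} \tag{8}
$$

with $c_1=\int_0^1[v^{-1}\coth(\omega/v)-\omega^{-1}]\,d\omega$.

Now consider the quadratic form $\mathcal Q(u)=\frac\mu2\|u\|^2-(u,\chi u)$ on the ring. Distortions with zero average over $r$ decouple from the rest. They do not feel $K$, so $\mathcal Q$ is positive on them. The average over $r$ is $\bar u_d(n)=\sum_p\hat u_d(p)e^{ipn}$. It contributes $NL\sum_p\hat u^\dagger\mathcal Q(p)\hat u$, where

$$
\mathcal Q(p)=\frac\mu2-\hat{\tilde\chi}_\Lambda(p)-\frac N2\big[\hat K(p-2k_F)ww^\dagger+\hat K(p+2k_F)\bar w\bar w^\dagger\big]-N\hat K(p)\xi\xi^T. \tag{9}
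$$

At each of the points $p=0,\pm2k_F$, one $\hat K$ term is singular. Within a distance $\eta$ of $2k_F$, the other subtracted terms add up to $X_K+O(\Lambda+\eta|\ln\eta|)$. Here $X_K$ is a bounded Hermitian matrix, independent of $\Lambda$. Define $X_A$ in the same way at $p=0$. The stiffnesses of the two channels are

$$
A_K=\frac{2N}{w^\dagger(\mu/2-X_K)^{-1}w}=\frac{N\mu}3+O(1),\qquad
A_A=\frac{N}{\xi^T(\mu/2-X_A)^{-1}\xi}. \tag{10}
$$

We define $\Delta$ by $A_K=\frac2{\pi v}[\ln(2/\Delta)+c_1]$. This gives the stated size of $\Delta$, and

$$
A_\Lambda:=\frac{2}{\pi v}\ln\frac{2\Lambda}{e\Delta}=A_K-N^2\hat K(0)+O(\Lambda). \tag{11}
$$

*Kekulé versus ALT -* The two stiffnesses agree to leading order in $\mu$. We will show that $A_A-A_K\ge c$. Expanding Eq. (10),

$$
\frac{A_A-A_K}{N}=\mu\Big(\frac1{4\sin^2k_F}-\frac13\Big)+\lim_{\Lambda\to0}(\chi_K-\chi_A)+O(1/\mu). \tag{12}
$$

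Here $\chi_K$ and $\chi_A$ are the second-order terms of $\mathrm{Tr}F(T)$, per site $\mathbf x$, for $u_b=\frac23\cos k_F\ell_b$ and $u_b=\xi_d/|\xi|^2$. The limit is a combination of $X_K$ and $X_A$, which are continuous in $t^*$. Up to $o(1)$ we may therefore evaluate it at $t_0=t_1=1$.

Write $a=2\cos k$, so that $h=a+e^{iq}$. By the equations for $t^*$, the first term of Eq. (12) tends to
$$\frac49(P_0-P_1)=\Big\langle\frac{|h|}9+\frac{1-a^2}{3|h|}\Big\rangle.$$

For the second term, expand $\mathrm{Tr}\ln(B^\dagger B+\omega^2)$. The second-order part of $\mathrm{Tr}F$ is

$$
\sum_kS_k(\delta B^\dagger\delta B)_{kk}-\sum_{k,k'}S_{kk'}|Y_{kk'}|^2,\qquad Y=B^\dagger\delta B+\delta B^\dagger B,
$$

$$
S_k=\frac2\pi\int\frac{d_\Lambda\omega}{|h|^2+\omega^2},\qquad
S_{kk'}=\frac1\pi\int\frac{d_\Lambda\omega}{(|h|^2+\omega^2)(|h'|^2+\omega^2)} .
$$

These weights are bounded by their limits as $\Lambda\to0$, which are $1/|h|$ and $1/[2|hh'|(|h|+|h'|)]$.

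The Kekulé wave couples the three momenta $k+2\pi j/3$, with symbols $h_j$. The element of $\delta B$ between two of them is one third of the symbol at the third. Since $\sum_j|h_j|^2=9$ and $\sum_j\bar h_jh_{j+1}=0$, we get
$$(\delta B^\dagger\delta B)_{kk}=1-|h|^2/9,\qquad |Y_{kk'}|=|hh'|/3.$$
For ALT, $(\delta B^\dagger\delta B)_{kk}=(4-a^2)/3$, and $Y=(4/\sqrt3)\sin k\sin q$ is diagonal.

The difference of the two $S_k$ terms tends to $\langle(a^2-1)/3|h|-|h|/9\rangle$. The integrand is bounded even at $q=0$, where $h=a+1$. This cancels the first term of Eq. (12) exactly, so only the $Y$ terms remain.

The Kekulé $Y$ term is at most
$$\frac19\Big\langle\frac{|h_1h_2|}{|h_1|+|h_2|}\Big\rangle\le\frac{\langle|h|\rangle}{18}\le\frac{\sqrt3}{18}.$$
The ALT term vanishes for $q=0$. For each other band, an integration by parts in $k$ gives

$$
\frac43\Big\langle\frac{\sin^2k\,\sin^2q}{|h|^3}\Big\rangle_k=\frac13\Big\langle a\,\frac{\mathrm{Re}\,h}{|h|}\Big\rangle_k\ge\frac16\big\langle|a|\,1_{|a|\ge1}\big\rangle_k=\frac{\sqrt3}{3\pi}.
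$$

For the inequality, pair $a$ with $-a$. The function $\mathrm{Re}\,h/|h|$ increases with $a$, and between $a=-1$ and $a=1$ it rises by $\cos\frac q2+\sin\frac q2\ge1$. Altogether,
$$\liminf_{\mu\to\infty}(A_A-A_K)\ge\sqrt3\Big(\frac{N-1}{3\pi}-\frac N{18}\Big),$$
which is positive for $N\ge3$.

*The size of the distortion -* We next show that every minimizer of Eq. (1) obeys

$$
\epsilon=\max_b|t_b-t_b^*|\le C\Delta. \tag{13}
$$

This excludes sharp or large defects.

Let $(1-\Theta_\sigma)/2$ project onto the occupied orbitals of spin $\sigma$, chosen real. Varying $t$ at fixed orbitals gives $\mu(t_b-1)=\sum_\sigma\Theta_\sigma(\mathbf x,\mathbf y)$, so $\epsilon\le4/\mu$. Assume $\epsilon\ge\Delta$, and take $\Lambda=C_1\epsilon$. Then $s_{J_2}\le3\epsilon+C(J_2+1)/L\le\Lambda$, so $\Theta_\sigma=\mathrm{sgn}\,T$ on the levels outside $[-\Lambda,\Lambda]$. As commuting operators,
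$$|\Theta_\sigma-F'(T)|\le C\Lambda^2/(T^2+\Lambda^2).$$
The diagonal entries on the right are $O(\Lambda)$, because $(T-i\Lambda)^{-1}$ has bounded entries. By the Cauchy–Schwarz inequality, all entries of $\Theta_\sigma-F'(T)$ are $O(\Lambda)$. Equations (6) and (7) now give

$$
\frac\mu2u_b=\mathrm{Re}\big[e^{ik_F\ell_b}\Pi_K(n)\big]+\xi_d\Pi_A(n)+O(\epsilon), \tag{14}
$$

where $\Pi_K=NK*\sum_de^{-ik_F\ell_b}\bar u_d$ and $\Pi_A=NK*\sum_d\xi_d\bar u_d$.

Insert Eq. (14) into these two definitions. The result is

$$
\frac\mu2\Pi_K=\frac32NK*\Pi_K+\dots,\qquad \frac\mu2\Pi_A=|\xi|^2NK*\Pi_A+\dots,
$$

with $|\xi|^2=\frac32+O(1/\mu)$. The omitted terms are $O(\mu\epsilon)$ or multiples of $K*(e^{i\vartheta n}\Pi)$, where $\vartheta=\pm2k_F$ or $\pm4k_F$ and $\Pi$ is one of the amplitudes or its conjugate.

These oscillating terms are also $O(\mu\epsilon)$. Indeed, $\|K\|_1\le C\mu$ and $\|\nabla K\|_1\le C$, so $\|\Pi\|_\infty\le C\mu\epsilon$ and $\|\nabla\Pi\|_\infty\le C\epsilon$. Summation by parts bounds each term by $C(\|\nabla K\|_1\|\Pi\|_\infty+\|K\|_1\|\nabla\Pi\|_\infty)$.

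Since $K\ge0$, we have $\|K\|_1=\hat K(0)$, and therefore

$$
\Big[\frac\mu2-\frac32N\hat K(0)-C\Big]\big(\|\Pi_K\|_\infty+\|\Pi_A\|_\infty\big)\le C\mu\epsilon .
$$

By Eq. (14), the second factor is at least $c\mu\epsilon$. By Eq. (11), the first is $(3/\pi Nv)\ln(\Lambda/\Delta)+O(1)$. Thus $\ln(\Lambda/\Delta)\le C$, which proves Eq. (13).

*Reduction to a Dirac operator -* From now on $u$ is any distortion with $\epsilon\le C\Delta$, and
$$\Lambda=\Delta^{8/9},\qquad \Lambda_1=\Delta^{2/3}.$$
Let $0\le\Phi\le1$ be a smooth even cutoff on the scale $\Lambda_1$, equal to one for $|p|\le2\Lambda_1$ and to zero for $|p|\ge4\Lambda_1$. Define

$$
\alpha(x)=\sum_p\Phi(p)\,w^T\hat u(p)\,e^{ipx},\qquad
\beta(x)=\sum_p\Phi(p-2k_F)\,w^\dagger\hat u(p)\,e^{i(p-2k_F)x}.
$$

Both are $O(\Delta)$ uniformly in $x$. The Kekulé amplitude is $\beta$ and the ALT amplitude is $m=\mathrm{Im}\,\alpha$, while $\mathrm{Re}\,\alpha$ shifts $k_F$. With Pauli matrices $\tau$ acting on the two Fermi points, set

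$$
D=\begin{pmatrix}iv\partial_x+\alpha&\beta\\ \bar\beta&-iv\partial_x+\bar\alpha\end{pmatrix},\qquad
\psi(x+L)=e^{-ik_FL\tau_z}\psi(x). \tag{15}
$$

To compare $B$ with $D$, call a plane wave low if $q=0$ and it lies within $\Lambda_1$ of $\pm k_F$. The low blocks of $B$ and $D$ differ in norm by $O(\Lambda_1^2)$. This error comes from linearizing $h$ and replacing $e^{ikd}$ by $e^{\pm ik_Fd}$.

For either operator, the high block has an inverse of norm $O(1/\Lambda_1)$, and the mixed blocks are $O(\Delta)$. Block Gaussian elimination writes the operator as $(1+Z_1)\,\mathrm{diag}(\text{low}+O(\Delta^2/\Lambda_1),\,\text{high})\,(1+Z_2)$, with $\|Z_i\|=O(\Delta/\Lambda_1)$. The min–max principle then gives, for singular values below $c\Lambda_1$,

$$
|s_j(B)-s_j(D)|\le C\Delta^{1/3}(s_j+\Delta). \tag{16}
$$

Every singular value of either operator is also within $C\Delta$ of its value at $u=0$. Those values lie between $c(j-C)/L$ and $Cj/L$.

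Let $H=\begin{pmatrix}0&D\\D^\dagger&0\end{pmatrix}$. The levels covered by Eq. (16) contribute $O(\Delta^{1/3}\Lambda^2L)$ to $\mathrm{Tr}f(T)-\mathrm{Tr}f(H)$. The other levels contribute a term independent of $u$, plus $O(\Delta\Lambda^3L/\Lambda_1^2)$. For $\mathrm{Tr}F(T)$, integrate Eq. (6) along the segment from $t^*$ to $t$. The linear term cancels against the elastic energy, and we are left with

$$
\mathcal E(t)=\mathcal E_1+\mathrm{Tr}f(H)+\mathcal Q(u)+O(\Delta^{19/9}L), \tag{17}
$$

where $\mathcal E_1$ does not depend on $u$.

At distances greater than $4\Lambda_1$ from $0$ and $\pm2k_F$, Eqs. (8) and (9) give $\mathcal Q(p)\ge\mu/2-\mu/3-C>0$. Near $2k_F$ we use $\hat K(p)\le\hat K(0)$ and the Cauchy–Schwarz inequality
$$\hat u^\dagger(\mu/2-X_K)\hat u\ge(A_K/2N)\,|w^\dagger\hat u|^2.$$
The other two points are treated in the same way. Hence

$$
\mathcal Q(u)\ge A_\Lambda\int_0^L(|\beta|^2+m^2)\,dx+(A_A-A_K)\int_0^Lm^2\,dx-C\Delta^{19/9}L. \tag{18}
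$$

*The cost of a level in the gap -* Write $H=-iv\Sigma\partial_x+W$, with $\Sigma=-\begin{pmatrix}0&\tau_z\\\tau_z&0\end{pmatrix}$. The part of $W$ coming from $\mathrm{Re}\,\alpha$ commutes with $\Sigma$, as does the boundary twist. The remainder $M$ anticommutes with $\Sigma$, and $\mathrm{tr}M^2=4(|\beta|^2+m^2)$.

Let $\mathcal T(z)$ be the transfer matrix of $H\psi=z\psi$ over one period, with the boundary twist divided out. If $\zeta$ is an eigenvalue of $\mathcal T(z)$, then $z$ is an eigenvalue of $H-iv\Sigma(\ln\zeta)/L$. Therefore

$$
|\mathrm{Im}\,z|\le\frac vL\big|\ln|\zeta|\big|,\qquad
\mathrm{dist}(z,\mathrm{spec}\,H)\le\frac vL\Big(\big|\ln|\zeta|\big|+\pi\Big). \tag{19}
$$

For $\mathrm{Im}\,z>0$ no $\zeta$ lies on the unit circle. Deforming $W$ to zero shows that exactly two lie outside it. Thus

$$
\Gamma(z)=\sum_{|\zeta|>1}\ln|\zeta|-\frac{2L}{v}\,\mathrm{Im}\,z
$$

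is harmonic and nonnegative in the upper half-plane. (Compare the Lyapunov exponent in Ref. [16].)

At $z=i\omega$, the Hermitian part of the generator $i\Sigma(z-W)/v$ is traceless, and its square is $(\omega^2+M^2)/v^2$. Areas therefore grow at a rate at most
$$\frac{1}{2v}\,\mathrm{tr}\sqrt{\omega^2+M^2}\le\frac{2\omega}{v}+\frac{\mathrm{tr}M^2}{4v\omega}.$$
This bounds $\omega\Gamma(i\omega)$. By the Herglotz theorem, there is a positive measure $\gamma$ with

$$
\Gamma(z)=\frac1\pi\int\frac{\mathrm{Im}\,z}{|\lambda-z|^2}\,d\gamma(\lambda),\qquad
\gamma(\mathbb R)\le\frac\pi v\int_0^L(|\beta|^2+m^2)\,dx. \tag{20}
$$

The function $\mathcal D(z)=\det(1-\mathcal T(z))$ is entire of exponential type. Its zeros are the eigenvalues $\lambda_j$ of $H$, with multiplicity. Also $|\mathcal D(\bar z)|=|\mathcal D(z)|$, because $\mathcal T(\bar z)^\dagger\Sigma\mathcal T(z)=\Sigma$ and $|\det\mathcal T|=1$. Hadamard's factorization then gives, for real $\nu$,

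$$
\sum_j\ln\frac{(\lambda_j-\nu)^2+\Lambda^2}{(\lambda_j-\nu)^2+\omega^2}=2\ln\Big|\frac{\mathcal D(\nu+i\Lambda)}{\mathcal D(\nu+i\omega)}\Big| .
$$

By Eq. (19), $\ln|\mathcal D(\nu+i\omega)|$ differs from $2L\omega/v+\Gamma(\nu+i\omega)$ by at most $4|\ln(1-e^{-L\omega/v})|$. Integrating over $\omega$ yields the trace formula

$$
\mathrm{Tr}f(H-\nu)=\frac{2L\Lambda^2}{\pi v}+\frac2\pi\int_0^\Lambda\big[\Gamma(\nu+i\Lambda)-\Gamma(\nu+i\omega)\big]d\omega+O(1/L). \tag{21}
$$

By Eq. (20), the middle term equals $-\frac2{\pi^2}\int\kappa(\lambda-\nu)\,d\gamma(\lambda)$, where
$$\kappa(y)=\frac12\ln\Big(1+\frac{\Lambda^2}{y^2}\Big)-\frac{\Lambda^2}{y^2+\Lambda^2}.$$

The key step is to average Eq. (21) over $\nu$ with the arcsine law $d\rho=d\nu/\pi\sqrt{\Delta^2-\nu^2}$ on $(-\Delta,\Delta)$. This law has two useful properties. First, $\int|\lambda-\nu|\,d\rho=|\lambda|+\frac12\varphi(|\lambda|)$, where

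$$
\varphi(s)=\frac4\pi\Big(\sqrt{\Delta^2-s^2}-s\arccos\frac s\Delta\Big)\quad(s\le\Delta),\qquad\varphi(s)=0\quad(s\ge\Delta). \tag{22}
$$

Second, $\int\ln|\lambda-\nu|\,d\rho$ equals $\ln(\Delta/2)$ inside the gap and exceeds that value by $\mathrm{arccosh}(|\lambda|/\Delta)$ outside.

The first property gives $f*\rho=f-\frac12\varphi+g$, with $g=F*\rho-F$. Here $\int g=\Delta^2/2$ and $\int|g'|\le C\Delta^2/\Lambda$. The counting function of $H$ is linear with slope $2L/\pi v$, up to $O(\Delta L)$. Hence $\mathrm{Tr}\,g(H)=\Delta^2L/\pi v+O(\Delta^3L/\Lambda)$.

The second property gives

$$
(\kappa*\rho)(\lambda)\le\ln\frac{2\Lambda}{e\Delta}-1_{[\Delta,2\Delta]}(\lambda)\,\mathrm{arccosh}\frac\lambda\Delta+\frac{C\Delta}\Lambda .
$$

For $|\lambda|\le\sqrt{\Lambda\Delta}$ this follows from $\kappa(y)=\ln(\Lambda/|y|)-1+O(y^2/\Lambda^2)$. For larger $|\lambda|$ the left side is at most $\frac12\ln(\Lambda/\Delta)+C$, which is smaller than the right side.

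Now use the bound on $\gamma(\mathbb R)$ in Eq. (20). The logarithm produces exactly $-A_\Lambda\int(|\beta|^2+m^2)$, which cancels the first term of Eq. (18). Equation (16) lets us replace $s_j(D)$ by $s_j(B)$ in $\varphi$, at a cost $O(\Delta^{7/3}L)$. Setting $E_{\rm vac}=\mathcal E_1+(2\Lambda^2-\Delta^2)L/\pi v$, we conclude that

$$
\mathcal E(t)\ge E_{\rm vac}+\sum_j\varphi(s_j)+(A_A-A_K)\int_0^Lm^2dx+\frac2{\pi^2}\int_\Delta^{2\Delta}\mathrm{arccosh}\frac\lambda\Delta\,d\gamma-C\mathcal R. \tag{23}
$$

Both integral terms are nonnegative. Thus each level at $s<\Delta$ costs at least $\varphi(s)$, whatever distortion produces it.

Since $\varphi'=-(4/\pi)\arccos(s/\Delta)$, we have

$$
\min_s\,[\varphi(s)+2s]=\frac{4\Delta}\pi\ \ \text{at } s=0,\qquad
\min_s\,[\varphi(s)+s]=\frac{2\sqrt2\Delta}\pi\ \ \text{at } s=\frac\Delta{\sqrt2}. \tag{24}
$$

In Eq. (1) the first $J_1$ levels are counted twice and the next $J_2-J_1$ once. By Eq. (13), the bound (23) applies to every minimizer. Therefore

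$$
E(Q_\uparrow,Q_\downarrow)\ge E_{\rm vac}+\frac{4\Delta}\pi J_1+\frac{2\sqrt2\Delta}\pi(J_2-J_1)-C\mathcal R. \tag{25}
$$

*Twisted kinks -* We will show that Eq. (25) is sharp. Divide the ring into $J_2$ equal cells, each of length at least $\mu^2/\Delta$. At the center of each cell place a kink [8,9],

$$
\beta^0(x)=s+i\delta\tanh(\delta x/v),\qquad s=\Delta\cos\theta,\quad\delta=\Delta\sin\theta. \tag{26}
$$

Its phase turns by $2\theta$. Take $\theta=\pi/2$ in $J_1$ cells and $\theta=\pi/4$ in the others. If $J_2=0$, take $\beta^0=\Delta$. Multiply the kinks by constant phases so that the limiting values in adjacent cells agree. The remaining jumps are $O(e^{-c\mu^2})$, which is smaller than any power of $\Delta$.

To close the ring, put $\beta=e^{i\vartheta x/L}\beta^0$, with $|\vartheta|\le\pi$ chosen so that $\beta(x+L)=e^{-2ik_FL}\beta(x)$. Put $\alpha=v\vartheta/2L$. Conjugation by $e^{i\vartheta x\tau_z/2L}$ then turns $D$ into the self-adjoint operator $D^0$ with amplitudes $(0,\beta^0)$. Consequently $H\cong D^0\oplus(-D^0)$.

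To realize these amplitudes on the lattice, filter $\beta$ with $\Phi(2p)$ and call the result $\tilde\beta$. Then $|\tilde\beta-\beta|\le C\Delta^{4/3}$ and $|\tilde\beta'|\le C\Delta^2$. Take

$$
u_b=2\,\mathrm{Re}\big[y_de^{2ik_Fn}\tilde\beta(n)\big]+\alpha\,1_{d=0},\qquad
y=\frac{(\mu/2-X_K)^{-1}w}{w^\dagger(\mu/2-X_K)^{-1}w}.
$$

This distortion is $O(\Delta)$, and its amplitudes are exactly $(\alpha,\tilde\beta)$. It saturates the Cauchy–Schwarz inequality used for Eq. (18), and the uniform part costs $O(\mu/L)$. With the last bound in Eq. (8), we obtain

$$
\mathcal Q(u)=A_\Lambda\Big(\Delta^2L-2v\sum_{\rm kinks}\delta\Big)+O(\mathcal R). \tag{27}
$$

Replacing $\tilde\beta$ by $\beta$ changes $\mathrm{Tr}f(H)$ by only $O(\Delta^{4/3}\Lambda L)$.

Within a cell, remove the constant phase and use the eigenbasis of $\tau_x$. With $\beta_2=\delta\tanh(\delta x/v)$,

$$
D^0=\begin{pmatrix}s&v\partial_x-\beta_2\\-v\partial_x-\beta_2&-s\end{pmatrix}.
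$$

It has the bound state $(\mathrm{sech}(\delta x/v),0)$ at energy $s$. At $z^2=-\omega^2$ its solutions are
$$(\pm\Omega-\beta_2,\;z-s)\,e^{\pm\Omega x/v},\qquad \Omega=\sqrt{\omega^2+\Delta^2}.$$
For the growing solution, the squared norm of the prefactor changes from $2\Omega(\Omega+\delta)$ to $2\Omega(\Omega-\delta)$ across the kink.

The two prefactors tend to the orthogonal eigenvectors of the uniform problem on each side. In these bases, for $\Delta^3\le\omega\le\Lambda$, the transfer matrix of a cell is diagonal up to left and right factors $1+O(e^{-c\mu^2})$. The growing entry dominates by a factor at least $e^{c\mu^2}$, so a narrow cone about the growing direction is invariant. Multiplying over the cells gives

$$
\Gamma(i\omega)=\frac{2L}v(\Omega-\omega)+\sum_{\rm kinks}\ln\frac{\Omega-\delta}{\Omega+\delta}+O(Le^{-c\mu^2}). \tag{28}
$$

For $\omega<\Delta^3$ we use only $\Gamma\ge0$, which suffices for an upper bound.

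Insert Eq. (28) into Eq. (21) at $\nu=0$. The first term contributes $-A_\Lambda\Delta^2L-\Delta^2L/\pi v+O(\Delta^4L/\Lambda^2)$. After an integration by parts, each kink contributes

$$
\frac{4\delta}\pi\int_0^\Lambda\frac{\omega^2\,d\omega}{\Omega(\omega^2+s^2)}=\frac4\pi\Big(\delta\ln\frac{2\Lambda}\Delta-s\theta\Big)+O(\Delta^3/\Lambda^2).
$$

When Eq. (27) is added, the logarithms cancel and each kink leaves $\frac4\pi(\delta-s\theta)=\varphi(s)$. Thus

$$
\mathcal E(t)\le E_{\rm vac}+\sum_{\rm kinks}\varphi(\Delta\cos\theta)+C\mathcal R .
$$

Finally, cut off each bound state at the ends of its cell. These trial functions have disjoint supports. The min–max principle and Eq. (16) give $s_j\le C\Delta^{4/3}$ for $j\le J_1$, and $s_j\le\Delta/\sqrt2+C\Delta^{4/3}$ for $j\le J_2$. Hence Eq. (25) is an equality up to $O(\mathcal R)$. In particular $E(0,0)=E_{\rm vac}+O(\mathcal R)$, and Eq. (2) follows.

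*Mid-gap states and quantum numbers -* Since the two bounds match, every nonnegative term dropped in deriving Eq. (25) is $O(\mathcal R)$ for a minimizer. On $[0,\Delta]$ we have $\varphi''\ge4/\pi\Delta$, so the minima in Eq. (24) are at least quadratic for $s\le C\Delta$. Also $\varphi(s)\ge c\Delta^{-1/2}(\Delta-s)_+^{3/2}$. These facts prove Eq. (3). In the same way $\int m^2dx\le C\mathcal R$, so the ALT amplitude is negligible.

It remains to locate the band edge. Suppose that $D$ has no singular value in $[\Delta(1+\eta),\Delta(1+4\eta)]$, with $C/\Delta L\le\eta\le1/4$. By Eq. (19), the density of $\gamma$ is at least $c\eta\Delta L$ on the middle third of this interval. Equation (23) then forces $\eta^{5/2}\Delta^2L\le C\mathcal R$. Together with Eq. (16), this proves the assertion following Eq. (3).

There are therefore two elementary excitations:

- A quarter turn of the Kekulé phase carries charge $\pm e$ and spin $1/2$. It costs $2\sqrt2\Delta/\pi$ and has levels at $\pm\Delta/\sqrt2$.
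- A half turn carries either charge $\pm2e$ and spin $0$, or charge $0$ and spin $1$. It costs $4\Delta/\pi$ and has two zero modes.

Two electrons of opposite spin bind, with energy $4(\sqrt2-1)\Delta/\pi$. In units of the half-gap, the leading costs of adding charge are:

| Added electrons | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| Real order parameter [2] | 0.974 | 1.801 | 2.353 | 2.546 |
| Lattice minimum, Eq. (2) | 0.900 | 1.273 | 2.174 | 2.546 |

The first two lattice values are those of Shei's stationary solutions with four flavors [8]. Equation (2) establishes that they are global minima for the tube.

*Limits of the result -* The lattice is classical, the elastic energy is that of independent bonds, and the Coulomb interaction is absent. We have not estimated how large $\mu$ must be. The error $\mathcal R$ contains a small extensive term, so the statement at fixed charge covers the range of lengths given above rather than $L=\infty$. The energies and levels are determined for all minimizers. For the shapes, we have shown that the kinks (26) reach the minimum within the error, but not that they are unique.

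In conclusion, we have found the lowest energy of weakly coupled armchair nanotubes in the dilute charge and spin sectors, minimizing over all bond distortions. The Kekulé channel is softer than the ALT channel for every $N\ge3$. Although it has no discrete vacua at this accuracy, it supports solitons, and for one, two or three added electrons they cost less than those of a real order parameter. Their spectroscopic signature is a pair of levels at $\pm\Delta/\sqrt2$ for each unpaired carrier and a pair of zero modes for each bound pair.

---

[1] N. A. Viet, H. Ajiki and T. Ando, J. Phys. Soc. Jpn. **63**, 3036 (1994).

[2] C. Chamon, Phys. Rev. B **62**, 2806 (2000); cond-mat/9810233.

[3] R. F. Dashen, B. Hasslacher and A. Neveu, Phys. Rev. D **12**, 2443 (1975).

[4] A. Sédéki, L. G. Caron and C. Bourbonnais, cond-mat/9910362.

[5] M. T. Figge, M. Mostovoy and J. Knoester, cond-mat/9909300.

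[6] G. Dumont, P. Boulanger, M. Côté and M. Ernzerhof, Phys. Rev. B **82**, 035419 (2010).

[7] H. Takayama, Y. R. Lin-Liu and K. Maki, Phys. Rev. B **21**, 2388 (1980); D. K. Campbell and A. R. Bishop, Nucl. Phys. B **200**, 297 (1982).

[8] S.-S. Shei, Phys. Rev. D **14**, 535 (1976).

[9] S. A. Brazovskii, Sov. Phys. JETP **51**, 342 (1980).

[10] W. P. Su, J. R. Schrieffer and A. J. Heeger, Phys. Rev. Lett. **42**, 1698 (1979).

[11] T. Kennedy and E. H. Lieb, Phys. Rev. Lett. **59**, 1309 (1987).

[12] R. L. Frank and E. H. Lieb, Phys. Rev. Lett. **107**, 066801 (2011).

[13] D. Gontier, T. Roussigné and É. Séré, arXiv:2510.24230.

[14] M. Garcia Arroyo and É. Séré, *Existence of kink solutions in a discrete model of the polyacetylene molecule*, preprint (2012); D. Gontier, A. E. K. Kouande and É. Séré, arXiv:2308.00145.

[15] R. Killip and M. Vişan, arXiv:2009.06746.

[16] R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982).
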